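\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathfrak A}}
\newcommand\M{{\mathfrak M}}
\newcommand\N{{\mathfrak N}}
\newcommand\Hs{{\mathfrak H}}
\newcommand\Z{{\bf Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\pf{\noindent{\it Proof.} }
\newcommand\eop{{\it End of Proof.}\bigskip}

\begin{document}
\begin{center}
{\LARGE\bf On Dynamical Entropy for\\[2mm]
KMS States of Quantum Spin Systems}
\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip
{\bf Abstract:} We study translationally invariant KMS states of quantum spin systems on $\Z^{\nu}$. We show that the Connes--Narnhofer--Thirring entropy of the lattice translations equals the mean entropy, in every dimension and at every positive temperature. The proof rests on an entanglement estimate for the thermofield double, which for finite range interactions is an area law with no logarithmic correction.
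\\
\\
{\bf Keywords:} dynamical entropy, mean entropy, KMS state, modular conjugation, area law.
\\
{\bf AMS subject classification:} 82B10, 46L55

\section{Introduction.}

For a classical lattice system, the mean entropy of an invariant state is the Kolmogorov--Sinai entropy of the translations. This identity connects statistical mechanics with ergodic theory. Connes, Narnhofer and Thirring \cite{CNT}, extending \cite{CS}, defined a dynamical entropy for quantum systems, and the question whether it reproduces the thermodynamic entropy of a spin system in equilibrium goes back to their paper. (See \cite{NS2} for the general theory.)

The dynamical entropy never exceeds the mean entropy, and equality is easy for product states. For an interacting system, one has to decompose the state so that many blocks become almost pure at once. The obstacle is the entanglement of a block with its surroundings, and small mutual information does not by itself control the relevant kind of entanglement (cf.\ \cite{HLW}). The proofs known to us use either an explicit form of the state or cluster properties, which are not available in general at low temperature. We prove the equality for all invariant KMS states of the standard class of interactions. We assume neither uniqueness of the state nor decay of correlations.

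\bigskip
We fix the notation. Let $\A$ be the UHF algebra $\bigotimes_{\Z^{\nu}}M_d({\bf C})$, $\A_{\Lambda}$ the subalgebra of a set $\Lambda\subset\Z^{\nu}$, and $\tau_x$ the translation by $x$. Put $\Lambda_{\ell}=\{0,\dots,\ell-1\}^{\nu}$. We write $S$ for the von Neumann entropy and $\eta(t)=-t\log t$. The mean entropy of a translationally invariant state $\varphi$ is
$$s(\varphi)=\lim_{\ell\to\infty}\ell^{-\nu}S(\varphi_{\Lambda_\ell}),\qquad \varphi_{\Lambda}=\varphi|_{\A_\Lambda}.$$
For finite dimensional subalgebras ${\cal B}_1,\dots,{\cal B}_k$ one sets
\begin{align}
H_{\varphi}({\cal B}_1,\dots,{\cal B}_k)=\sup\Big\{&\sum_I\eta(\varphi_I(1))-\sum_{j,i}\eta(\mu^j_i)\nonumber\\
&+\sum_j\Big(S(\varphi|_{{\cal B}_j})-\sum_i\mu^j_i\,S(\varphi^j_i|_{{\cal B}_j})\Big)\Big\}.
\label{eq:CNT}
\end{align}
The supremum is over finite decompositions $\varphi=\sum_I\varphi_I$ into positive functionals indexed by $I=(i_1,\dots,i_k)$. The weights $\mu^j_i$ and the states $\varphi^j_i$ are given by $\mu^j_i\varphi^j_i=\sum_{I:\,i_j=i}\varphi_I$. By the Kolmogorov--Sinai theorem of \cite{CNT} (see \cite{Hudetz} for $\nu>1$), the dynamical entropy of the translations is
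$$h_{\varphi}(\tau)=\sup_{\ell}h_{\varphi}(\ell),\qquad
h_{\varphi}(\ell)=\lim_{k\to\infty}k^{-\nu}H_{\varphi}\big(\A_{\Lambda_\ell+x}\,;\,x\in\Lambda_k\big).$$
If all ${\cal B}_j$ lie in a matrix algebra $\cal B$, then (\ref{eq:CNT}) is at most $S(\varphi|_{\cal B})$ \cite{CNT}. Hence
\begin{equation}
h_{\varphi}(\tau)\le s(\varphi).
\label{eq:upper}
\end{equation}

An interaction $\Phi$ assigns a selfadjoint $\Phi(X)\in\A_X$ to each nonempty finite set $X$. We put
$$\|\Phi\|_{\lambda}=\sup_x\sum_{X\ni x}e^{\lambda|X|}\|\Phi(X)\| .$$
If $\|\Phi\|_\lambda<\infty$ for some $\lambda>0$, the closure of the derivation $\delta=i\sum_X[\Phi(X),\cdot\,]$, defined on local observables, generates a time evolution $\alpha_t$ \cite[Theorem 6.2.4]{BR}. This class contains all bounded finite range interactions and all summable pair interactions, however slow their decay. A KMS state of $\Phi$ means an $(\alpha,\beta)$-KMS state with $0<\beta<\infty$.

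\begin{theorem}\label{th:main}
Let $\Phi$ be a translationally invariant interaction on $\Z^\nu$ with $\|\Phi\|_\lambda<\infty$ for some $\lambda>0$. Every translationally invariant KMS state $\varphi$ of $\Phi$ satisfies
\begin{equation}
h_{\varphi}(\tau)=s(\varphi).
\label{eq:main}
\end{equation}
\end{theorem}

Let $\{\pi,\Omega,\Hs\}$ be the GNS triple of a KMS state. We omit $\pi$ from the notation. The vector $\Omega$ is cyclic and separating for $\M=\A''$, and $J$ denotes its modular conjugation. For finite $\Lambda$, the commuting matrix algebras $\A_\Lambda$ and $J\A_\Lambda J$ generate a full matrix algebra $\N_\Lambda$. We set
$$\hat S(\Lambda)=S\big(\langle\Omega,\cdot\,\Omega\rangle|_{\N_\Lambda}\big).$$
This is the entanglement entropy of $\Lambda$ in the thermofield double.

Two distinct sites are {\em neighbours} if they lie in a common $X$ with $\Phi(X)\ne0$. By $\partial\Lambda$ we mean the set of sites of $\Lambda$ having a neighbour outside $\Lambda$.

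\begin{theorem}\label{th:area}
Suppose that $\|\Phi\|_0<\infty$ and that each site has at most $g$ neighbours, $g\geq 1$. Translational invariance is not assumed. There is a constant $C$ depending only on $d$ and $g$ such that, for every KMS state and every finite $\Lambda$,
\begin{equation}
\hat S(\Lambda)\le C\,(1+\beta\|\Phi\|_0)\,|\partial\Lambda| .
\label{eq:area}
\end{equation}
\end{theorem}

\begin{rmk}\rm
The equality (\ref{eq:main}) was obtained under cluster conditions in \cite{CNT} and \cite{NT}. In \cite{NT} such conditions are verified for a one-dimensional system with short range interactions. It is also known for quasifree states \cite{SV} and for classes of quantum Markov chains \cite{Park}. Moriya \cite{Moriya} and Neshveyev and St\o rmer \cite{NS1} proved that the variational formula for the pressure remains true with dynamical entropy in place of mean entropy. This does not show that a KMS state attains the supremum, which we obtain in Corollary \ref{cor:var}.

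The preprint \cite{Mohari} announces (\ref{eq:main}) for all invariant states. That statement includes the zero entropy density conjecture for pure states, which the recent paper \cite{LvL} treats as unsettled. We do not use \cite{Mohari}, and we claim nothing about ground states or about states out of equilibrium.
\end{rmk}

\begin{rmk}\rm
If $\Phi$ is supported in a finite set, Theorem \ref{th:area} is a statement about a Gibbs density matrix $\rho$ on an arbitrary graph of bounded degree and its purification $\rho^{1/2}$. The entanglement of purification and the entanglement of formation of $\rho$ across the boundary of $\Lambda$ are at most $\hat S(\Lambda)$ \cite{THLD}, so they obey (\ref{eq:area}) too.

For the mutual information, which is at most $2\hat S(\Lambda)$, the area law is due to Wolf, Verstraete, Hastings and Cirac \cite{WVHC}. For purifications, the tensor network approximations of \cite{MSVC} lose a logarithm of the total volume. The closest result we know is that of Kuwahara, Alhambra and Anshu \cite{KAA}, for finite systems with finite range interactions. It has a better power of $\beta$ than (\ref{eq:area}), but in more than one dimension it carries a logarithmic factor in the size of the boundary.
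\end{rmk}

\begin{rmk}\rm
Our argument has a parallel in the work of Keyl, Matsui, Schlingemann and Werner on Haag duality \cite{KMSW}. They pass to a state on two commuting copies of one algebra, exchange operators of the two copies on the cyclic vector, and interpret the exchange through the modular conjugation, the split case being the trivial one. Our two copies are $\A$ and $J\A J$, so that duality is Tomita's theorem, and we use an exchange relation (Lemma \ref{lm:exchange}) to measure the distance from the split case. A mistake has been reported in the proof of the main theorem of \cite{KMSW} (see \cite{LvL}), and we use none of its statements.

Several ingredients are borrowed. The short time estimate in Lemma \ref{lm:short} is the one behind \cite[Theorem 6.2.4]{BR}. Slicing into short steps appears in \cite{MSVC}, and analytic continuation of short time expansions in \cite{WA}. Decomposing a state by modular images of local projections goes back to \cite{CNT}. The new step is Proposition \ref{pro:tail}, which carries a real time approximation to the imaginary time $\beta/2$ at the level of vectors. It avoids the operators $\alpha_{i\beta/2}(Q)$, which need not exist.
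\end{rmk}

\section{Split Property}\label{SecSplit}

In this section we place next to $\Omega$ a vector which splits exactly across the boundary of a finite set, and we join the two vectors by an analytic curve. Here and in the next section, $\|\Phi\|_\lambda<\infty$ with $\lambda>0$, $\varphi$ is any KMS state, and $\Lambda$ is finite.

A set $X$ is {\em crossing} if it meets both $\Lambda$ and $\Lambda^c$. Put
$$W=\sum_{X\ {\rm crossing}}\Phi(X),\qquad
w=w(\Lambda)=\sum_{X\ {\rm crossing}}e^{\lambda|X|}\|\Phi(X)\| .$$
Then $\|W\|\le w\le|\Lambda|\,\|\Phi\|_\lambda$. Deleting the crossing terms gives a time evolution $\alpha^0_t$ with generator $\delta_0=\delta-i[W,\cdot\,]$. It leaves $\A_\Lambda$ and $\A_{\Lambda^c}$ invariant, and on $\A_\Lambda$ it is implemented by $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$.

Define $L$ by $e^{itL}Q\Omega=\alpha_t(Q)\Omega$. The modular operator of $\Omega$ is $e^{-\beta L}$, so $JLJ=-L$. We use the following facts from Araki's perturbation theory (\cite{Araki}; see \cite[Section 5.4.1]{BR} and \cite[Theorem 5.1]{DJP}).
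\begin{itemize}
\item[(A1)] The vector $\Omega_0=e^{-\beta(L-W)/2}\Omega$ exists, and $\|\Omega_0\|\le e^{\beta\|W\|/2}$.
\item[(A2)] $\Omega_0$ is cyclic and separating for $\M$ and lies in the natural cone of $\Omega$. In particular its modular conjugation is $J$, and $J\Omega_0=\Omega_0$.
\item[(A3)] The operator $L_0=L-W+JWJ$ implements $\alpha^0$ and annihilates $\Omega_0$. The state $\varphi_0$ of the vector $\Omega_0/\|\Omega_0\|$ is an $(\alpha^0,\beta)$-KMS state.
\end{itemize}

\begin{lmm}\label{lm:split}
There is a factorization $\Hs=\Hs_{1}\otimes\Hs_{2}$ with $\Omega_0=\xi_1\otimes\xi_2$, such that $\N_\Lambda=B(\Hs_1)\otimes1$ and $\A_{\Lambda^c}$ acts on $\Hs_2$.
\end{lmm}
\pf For positive $R\in\A_{\Lambda^c}$, the functional $Q\mapsto\varphi_0(QR)$ on the matrix algebra $\A_\Lambda$ satisfies the KMS condition for $H_\Lambda$. It is therefore a multiple of the Gibbs state, and $\varphi_0$ is a product state on $\A_\Lambda\otimes\A_{\Lambda^c}$. As $\Omega_0$ is cyclic, $\Hs$ is the tensor product of the two GNS spaces and $\Omega_0=\xi_1\otimes\xi_2$. Both factors are separating vectors, since $\Omega_0$ is. By (A2), $J=J_1\otimes J_2$, where $J_i$ is the modular conjugation of $\xi_i$. Finally, $\A_\Lambda$ and $J_1\A_\Lambda J_1$ generate $B(\Hs_1)$. \eop

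We introduce two unitary cocycles in $\A$:
$$\Gamma_t=e^{it(L_0+W)}e^{-itL_0},\qquad \Gamma'_t=e^{it(L-W)}e^{-itL}.$$
The first satisfies $\Gamma_{s+t}=\Gamma_s\,\alpha^0_s(\Gamma_t)$ and has the Dyson series
\begin{equation}
\Gamma_t=\sum_{k\ge0}(it)^k\int_{0<s_1<\dots<s_k<1}\alpha^0_{s_1t}(W)\cdots\alpha^0_{s_kt}(W)\,ds .
\label{eq:dyson}
\end{equation}
The second has the same series with $\alpha$ and $-W$ in place of $\alpha^0$ and $W$. Now consider the selfadjoint operator
$$K=L_0+W=L+JWJ .$$
Its unitary group acts on $\Omega_0$ through $\A$, and on $\Omega$ through $J\A J$.

\begin{lmm}\label{lm:exchange}
We have $K=-J(L-W)J$ and, for real $t$,
\begin{equation}
e^{itK}\Omega_0=\Gamma_t\Omega_0,\qquad e^{itK}\Omega=J\Gamma'_tJ\,\Omega,\qquad e^{-\beta K/2}\Omega_0=\Omega .
\label{eq:exchange}
\end{equation}
\end{lmm}
\pf The formula for $K$ follows from $JLJ=-L$. The first two relations then follow from $L_0\Omega_0=0$, $L\Omega=0$ and $J\Omega=\Omega$. Applying $J$ to the definition of $\Omega_0$ gives $\Omega_0=e^{\beta K/2}\Omega$, which is the third. \eop

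We next record where $\Gamma_t$ is localized for small $t$.

\begin{df}\rm
A subset $Z$ of $\Lambda$ is {\em attached} if each of its sites is joined to a site of $\partial\Lambda$ by a path of neighbours lying in $Z$. The empty set is attached.

An {\em expansion} of $Q\in\A$ is a family $Q(Y)\in\A_Y$, indexed by finite sets $Y$, whose sum converges absolutely to $Q$. For an expansion we put
$$|Q|_\mu=\sum_Ye^{\mu|Y|}\|Q(Y)\| .$$
The expansion is {\em attached} if $Y\cap\Lambda$ is attached whenever $Q(Y)\ne0$.
\end{df}

Let $n$ be the smallest integer with $n\ge2$ and $n-1\ge4\beta\|\Phi\|_\lambda/\lambda$. It does not depend on $\Lambda$. Set
\begin{equation}
r=\frac{\beta}{2(n-1)},\qquad b=2rw .
\label{eq:param}
\end{equation}
Thus $8r\|\Phi\|_\lambda\le\lambda$, $(n-1)b=\beta w$ and $nb\le2\beta w$.

\begin{lmm}\label{lm:short}
(i) For $0\le t\le r$, $\Gamma_t$ has an attached expansion with $|\Gamma_t|_{\lambda/2}\le e^{b}$.
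\\
(ii) $\Omega$ is in the domain of $e^{-rK}$, and $\|e^{-rK}\Omega\|\le e^b$.
\end{lmm}
\pf We multiply expansions by assigning $Q(Y)Q'(Y')$ to $Y\cup Y'$. The norm $|\cdot|_\mu$ is submultiplicative for $\mu\ge0$, and products of attached expansions are attached. We let $\delta$ act by assigning $i[\Phi(X),Q(Y)]$ to $X\cup Y$ when $X\cap Y\neq\emptyset$, and we do the same for $\delta_0$. For $0\le\mu<\mu'\le\lambda$,
$$|\delta Q|_\mu\le2\|\Phi\|_\lambda\sum_Y|Y|e^{\mu|Y|}\|Q(Y)\|
\le\frac{2\|\Phi\|_\lambda}{e(\mu'-\mu)}\,|Q|_{\mu'} .$$
The defining sum of $W$ is an expansion with $|W|_\lambda=w$. We descend from $\lambda$ to $\lambda/2$ in $k$ equal steps and use $(k/e)^k\le k!$ to obtain
$$|\delta^kW|_{\lambda/2}\le k!\,\big(4\|\Phi\|_\lambda/\lambda\big)^kw\le k!\,(2r)^{-k}w .$$
The same bound holds for $\delta_0$. As the generators are closed, $W$ is an analytic element for both evolutions. The power series of $\alpha_z(W)$ and $\alpha^0_z(W)$ converge in the norm $|\cdot|_{\lambda/2}$ for $|z|<2r$, and their norms are at most $2w$ for $|z|\le r$. By (\ref{eq:dyson}), $\Gamma_z$ and $\Gamma'_z$ are analytic for $|z|<2r$, and
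$$|\Gamma_z|_{\lambda/2}\le e^{2rw}=e^b,\qquad|\Gamma'_z|_{\lambda/2}\le e^b\qquad(|z|\le r).$$

The expansion of $W$ is attached, because $X\cap\Lambda\subset\partial\Lambda$ for every crossing $X$ with $\Phi(X)\ne0$. A set $X$ occurring in $\delta_0$ either misses $\Lambda$, or is a subset of $\Lambda$ whose sites are mutual neighbours. So $\delta_0$ maps attached expansions to attached expansions. This proves (i).

The function $e^{it(L-W)}\Omega=\Gamma'_t\Omega$ extends analytically to the disc of radius $2r$. Hence $e^{r(L-W)}\Omega$ exists and equals $\Gamma'_{-ir}\Omega$, whose norm is at most $e^b$. Applying $J$ and Lemma \ref{lm:exchange} gives (ii). \eop

\section{$\A\otimes\A$}\label{SecDouble}

Let $\overline R$ denote the entrywise complex conjugate of $R\in\A$. The formula
$$\hat\varphi(Q\otimes R)=\langle\Omega,\,Q\,J\overline RJ\,\Omega\rangle$$
defines a state of $\A\otimes\A$, a spin system with $d^2$ levels at each site. Its local entropies are the numbers $\hat S(\Lambda)$. To bound them, we first find a small subspace of $\Hs_1$ which carries $e^{itK}\Omega_0$ for real $t$, up to an exponentially small error. We then continue the error analytically to the point where the curve reaches $\Omega$.

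For attached sets $Z_0,\dots,Z_{n-1}$, consider the span of the vectors
\begin{equation}
Q_0\,\alpha^0_{r}(Q_1)\cdots\alpha^0_{(n-1)r}(Q_{n-1})\,\xi_1,\qquad Q_j\in\A_{Z_j}.
\label{eq:span}
\end{equation}
It is a subspace of $\Hs_1$ of dimension at most $d^{2\sum_j|Z_j|}$. For $m\ge0$, let $E_m$ be the projection onto the sum of those subspaces for which $\sum_j|Z_j|\le m$, and let $E_{-1}=0$. We identify $E_m$ with $E_m\otimes1\in\N_\Lambda$. These projections increase, and they are constant for $m\ge n|\Lambda|$. Counting dimensions in $\Hs_1$, we have for $x>0$
\begin{equation}
\sum_{m\ge0}x^m\,{\rm rank}(E_m-E_{m-1})\le G(d^2x)^n,\qquad G(y)=\sum_{Z\ {\rm attached}}y^{|Z|}.
\label{eq:rank}
\end{equation}

\begin{lmm}\label{lm:real}
For $0\le t\le nr$ and $m\ge1$,
$$\|(1-E_{m-1})e^{itK}\Omega_0\|\le e^{nb-\lambda m/2}\,\|\Omega_0\| .$$
\end{lmm}
\pf Put $t_j=\min\{r,\max\{0,t-jr\}\}$. By the cocycle identity and Lemma \ref{lm:short} (i),
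$$\Gamma_t=\sum_{Y_0,\dots,Y_{n-1}}\Gamma_{t_0}(Y_0)\,\alpha^0_r\big(\Gamma_{t_1}(Y_1)\big)\cdots\alpha^0_{(n-1)r}\big(\Gamma_{t_{n-1}}(Y_{n-1})\big),$$
where each $Z_j=Y_j\cap\Lambda$ is attached. We have $\A_{Y_j}=\A_{Z_j}\otimes\A_{Y_j\setminus\Lambda}$, and $\alpha^0$ preserves both $\A_\Lambda$ and $\A_{\Lambda^c}$. Each term therefore maps $\Omega_0$ into the tensor product of the span of (\ref{eq:span}) with $\Hs_2$. So $1-E_{m-1}$ annihilates the contribution of all terms with $\sum_j|Y_j|<m$. The norms of the remaining terms add up to at most
$$e^{-\lambda m/2}\prod_j|\Gamma_{t_j}|_{\lambda/2}\le e^{nb-\lambda m/2}.$$
The first relation in (\ref{eq:exchange}) completes the argument. \eop

\begin{pro}\label{pro:tail}
For $m\ge1$,
\begin{equation}
\|(1-E_{m-1})\Omega\|^2\le\exp\Big(4b-\frac{\lambda m}{3n}\Big).
\label{eq:tail}
\end{equation}
\end{pro}
\pf Put $T=nr=\beta/2+r$. By Lemma \ref{lm:exchange} and Lemma \ref{lm:short} (ii), $\Omega_0$ is in the domain of $e^{-TK}$, and $e^{-TK}\Omega_0=e^{-rK}\Omega$. By the spectral theorem, the function
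$$f(z)=(1-E_{m-1})\,e^{-zK}\Omega_0$$
is bounded and continuous on the strip $0\le{\rm Re}\,z\le T$ and analytic in its interior. At the interior point $\beta/2=(1-1/n)T$ its value is $(1-E_{m-1})\Omega$. On the boundary,
\begin{equation}
\|f(z)\|\le
\begin{cases}
e^b & \text{if }{\rm Re}\,z=T,\\
\|\Omega_0\| & \text{if }{\rm Re}\,z=0,\\
e^{nb-\lambda m/2}\|\Omega_0\| & \text{if }z=-it,\ 0\le t\le T .
\end{cases}
\label{eq:bdry}
\end{equation}

The function $\log\|f\|$ is subharmonic and bounded above. Its value at $\beta/2$ is thus at most its boundary average for the harmonic measure of that point. This is Hirschman's form of the three lines theorem \cite{Hirschman}. The measure gives mass $1-1/n$ to the right line and mass $1/n$ to the left line, where its density at $it$ is
$$\frac{\sin(\pi/n)}{2T\big(\cosh(\pi t/T)+\cos(\pi/n)\big)} .$$
The segment in the last case of (\ref{eq:bdry}) therefore has mass
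$$\kappa=\frac1\pi\arctan\Big(\tanh\frac\pi2\,\tan\frac{\pi}{2n}\Big).$$
Since $\arctan$ is concave on $[0,\infty)$ and $2/3<\tanh(\pi/2)<1$, we have $1/(3n)\le\kappa\le1/(2n)$. By (A1), $\log\|\Omega_0\|\le\beta w/2\le nb/2$. Consequently
\begin{align*}
\log\|f(\beta/2)\|&\le\Big(1-\frac1n\Big)b+\frac1n\log\|\Omega_0\|+\kappa\Big(nb-\frac{\lambda m}2\Big)\\
&\le b+\frac b2+\frac b2-\frac{\lambda m}{6n},
\end{align*}
which is (\ref{eq:tail}). \eop

\begin{pro}\label{pro:entropy}
For every $u>0$,
\begin{equation}
\hat S(\Lambda)\le\frac u\lambda\big(24\beta\,w(\Lambda)+3n\big)+n\log G(d^2e^{-u}).
\label{eq:entropy}
\end{equation}
\end{pro}
\pf Let $D$ be the reduced density matrix of $\Omega$ on $\Hs_1$. By Lemma \ref{lm:split}, $\hat S(\Lambda)=S(D)$. Letting $m\to\infty$ in (\ref{eq:tail}), we see that $D$ is supported by the range of $E_{n|\Lambda|}$. On this range put $M=\sum_m m(E_m-E_{m-1})$. The Gibbs variational inequality and (\ref{eq:rank}) give
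$$S(D)\le u\Tr(DM)+\log\Tr e^{-uM}\le u\Tr(DM)+n\log G(d^2e^{-u}).$$
By (\ref{eq:tail}),
$$\Tr(DM)=\sum_{m\ge1}\|(1-E_{m-1})\Omega\|^2
\le\int_0^\infty\min\{1,e^{4b-\lambda x/(3n)}\}\,dx=\frac{3n(4b+1)}\lambda .$$
It remains to use $nb\le2\beta w$. \eop

\begin{cor}\label{cor:zero}
If $\Phi$ is translationally invariant, then $\ell^{-\nu}\hat S(\Lambda_\ell)\to0$ as $\ell\to\infty$.
\end{cor}
\pf Let $\varepsilon(R)$ be the sum of $e^{\lambda|X|}\|\Phi(X)\|$ over the sets $X\ni0$ of diameter larger than $R$ in the maximum norm. Then $\varepsilon(R)\to0$. Treating separately the sites within distance $R$ of $\Lambda_\ell^c$, we get
$$w(\Lambda_\ell)\le2\nu R\,\ell^{\nu-1}\|\Phi\|_\lambda+\ell^\nu\varepsilon(R).$$
Hence $\ell^{-\nu}w(\Lambda_\ell)\to0$. Summing over all subsets of $\Lambda$ gives $G(y)\le(1+y)^{|\Lambda|}$. As $n$ does not depend on $\ell$, (\ref{eq:entropy}) yields
$$\limsup_{\ell\to\infty}\ell^{-\nu}\hat S(\Lambda_\ell)\le nd^2e^{-u},$$
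and $u$ is arbitrary. \eop

\noindent{\bf Proof of Theorem \ref{th:area}}
\\
If $\partial\Lambda$ is empty, then $W=0$ and $\Omega=\Omega_0$, so $\hat S(\Lambda)=0$. Assume $|\partial\Lambda|\ge1$ and take $\lambda=1/(g+1)$. A set $X$ with $\Phi(X)\ne0$ has at most $g+1$ sites, and it meets $\partial\Lambda$ if it is crossing. Therefore
$$\|\Phi\|_\lambda\le e\|\Phi\|_0,\qquad w\le e\|\Phi\|_0|\partial\Lambda|,\qquad n\le2+4e(g+1)\beta\|\Phi\|_0 .$$

We count attached sets by the usual percolation argument (cf.\ \cite{Kesten}). Declare the sites of $\Lambda$ open independently with probability $p=1/(g+1)$. Let $\cal Z$ be the set of sites joined to $\partial\Lambda$ by a path of open sites. An attached set $Z$ equals $\cal Z$ as soon as its sites are open and all other sites of $\Lambda$ which lie in $\partial\Lambda$ or neighbour $Z$ are closed. Hence
$$\sum_{Z\ {\rm attached}}p^{|Z|}(1-p)^{|\partial\Lambda|+g|Z|}\le1 .$$
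We have $p(1-p)^g\ge1/(e(g+1))$ and $1-p\ge1/2$. With $u=\log(e(g+1)d^2)$ it follows that $G(d^2e^{-u})\le2^{|\partial\Lambda|}$. Now (\ref{eq:entropy}) gives
$$\hat S(\Lambda)\le u(g+1)(24\beta w+3n)+n|\partial\Lambda|\log2 ,$$
and the bounds on $w$ and $n$ yield (\ref{eq:area}). \eop

\section{Proof of Theorem \ref{th:main}}\label{SecProof}

We decompose $\varphi$ by measuring the second copy $J\A J$, block by block. The entropy left in a block of the first copy is controlled by the following case of Lindblad's inequality \cite{Lindblad}.

\begin{lmm}\label{lm:measure}
Let $D$ be a density matrix on a finite dimensional space ${\mathfrak K}_1\otimes{\mathfrak K}_2$, and let $q_i$ be rank one projections on ${\mathfrak K}_2$ with sum $1$. Write
$$(1\otimes q_i)D(1\otimes q_i)=\mu_i\,D_i\otimes q_i$$
with density matrices $D_i$. Then $\sum_i\mu_iS(D_i)\le S(D)$.
\end{lmm}
\pf For $\mu_i>0$, the density matrix $D'_i=\mu_i^{-1}D^{1/2}(1\otimes q_i)D^{1/2}$ has the same nonzero eigenvalues as $D_i$. Since $\sum_i\mu_iD'_i=D$, the claim follows from concavity of $S$. \eop

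\begin{pro}\label{pro:lower}
Let $\varphi$ be a translationally invariant state whose GNS vector is separating for $\M$. Then, for every $\ell$,
\begin{equation}
h_\varphi(\ell)\ge s(\varphi)-\ell^{-\nu}\hat S(\Lambda_\ell).
\label{eq:lower}
\end{equation}
\end{pro}
\pf Choose minimal projections $p_i$ of $\A_{\Lambda_\ell}$, with sum $1$, which diagonalize the density matrix of $\varphi_{\Lambda_\ell}$. Put $\mu_i=\varphi(p_i)$, so that $\mu_i>0$ and
\begin{equation}
\sum_i\eta(\mu_i)=S(\varphi_{\Lambda_\ell}).
\label{eq:cancel}
\end{equation}
Define states of $\A_{\Lambda_\ell}$ by $\psi_i(Q)=\mu_i^{-1}\langle\Omega,QJp_iJ\,\Omega\rangle$. The $Jp_iJ$ are minimal projections in the second factor of $\N_{\Lambda_\ell}\cong\A_{\Lambda_\ell}\otimes J\A_{\Lambda_\ell}J$. Lemma \ref{lm:measure} gives
\begin{equation}
\sum_i\mu_iS(\psi_i)\le\hat S(\Lambda_\ell).
\label{eq:left}
\end{equation}

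Tile $\Lambda_{k\ell}$ by the blocks $\Lambda_\ell+\ell y$, $y\in\Lambda_k$. For $I=(i_y)_{y\in\Lambda_k}$ set
$$p_I=\prod_{y}\tau_{\ell y}(p_{i_y}),\qquad\varphi_I(Q)=\langle\Omega,Q\,Jp_IJ\,\Omega\rangle .$$
The $Jp_IJ$ are projections in $\M'$ with sum $1$. Hence the $\varphi_I$ are positive, their sum is $\varphi$, and $\varphi_I(1)=\varphi(p_I)$. The numbers $\varphi(p_I)$ are the diagonal entries of the density matrix of $\varphi_{\Lambda_{k\ell}}$ in an orthonormal basis, so
\begin{equation}
\sum_I\eta(\varphi_I(1))\ge S(\varphi_{\Lambda_{k\ell}}).
\label{eq:diag}
\end{equation}
The unitaries which implement the translations and fix $\Omega$ commute with $J$. Thus the sum of the $\varphi_I$ with $i_y=i$, restricted to $\A_{\Lambda_\ell+\ell y}$, is the translate of $\mu_i\psi_i$.

We insert this decomposition in (\ref{eq:CNT}) for the algebras $\A_{\Lambda_\ell+x}$, $x\in\Lambda_{k\ell}$. An algebra with $x\notin\ell\Z^\nu$ is given an index taking a single value, and it contributes zero. For each block, the terms $-\sum_i\eta(\mu_i)$ and $S(\varphi_{\Lambda_\ell})$ cancel by (\ref{eq:cancel}). By (\ref{eq:left}) and (\ref{eq:diag}),
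$$H_\varphi\big(\A_{\Lambda_\ell+x}\,;\,x\in\Lambda_{k\ell}\big)\ge S(\varphi_{\Lambda_{k\ell}})-k^\nu\hat S(\Lambda_\ell).$$
Divide by $(k\ell)^\nu$ and let $k\to\infty$. \eop

\noindent{\bf Proof of Theorem \ref{th:main}}
\\
The GNS vector of a KMS state is separating, so Proposition \ref{pro:lower} applies. Together with (\ref{eq:upper}) it gives
$$0\le s(\varphi)-h_\varphi(\tau)\le s(\varphi)-h_\varphi(\ell)\le\ell^{-\nu}\hat S(\Lambda_\ell)$$
for every $\ell$. The right hand side tends to zero by Corollary \ref{cor:zero}. \eop

For finite range interactions, Theorem \ref{th:area} gives in addition the rate $s(\varphi)-h_\varphi(\ell)=O(1/\ell)$.

We close with two consequences, for $\Phi$ as in Theorem \ref{th:main}. Let
$$e_\Phi(\omega)=\sum_{X\ni0}\frac{\omega(\Phi(X))}{|X|},\qquad
P(\beta\Phi)=\lim_{\ell\to\infty}\ell^{-\nu}\log\Tr e^{-\beta H_{\Lambda_\ell}}$$
be the mean energy and the pressure.

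\begin{cor}\label{cor:var}
Every translationally invariant state $\omega$ satisfies
$$h_\omega(\tau)-\beta e_\Phi(\omega)\le P(\beta\Phi).$$
Equality holds if and only if $\omega$ is an $(\alpha,\beta)$-KMS state. In particular the maximum is attained.
\end{cor}
\pf With $s(\omega)$ in place of $h_\omega(\tau)$, these statements are the usual variational principle \cite[Theorems 6.2.40 and 6.2.42]{BR}. The inequality and the ``only if'' part then follow from (\ref{eq:upper}). The ``if'' part follows from Theorem \ref{th:main}. \eop

\begin{cor}
Let $\nu=1$ and let $\varphi$ be a translationally invariant factor KMS state of $\Phi$. Put $\M_L=\A_{(-\infty,0]}''$ and $\M_R=\A_{[1,\infty)}''$. Then the doubled chain satisfies Haag duality:
$$\M_R\vee J\M_RJ=(\M_L\vee J\M_LJ)' .$$
\end{cor}
\pf The state $\hat\varphi$ is translationally invariant. It is pure because $\M\vee\M'=B(\Hs)$, and its mean entropy is zero by Corollary \ref{cor:zero}. By \cite[Theorem 2.2]{LvL}, a translationally invariant pure state of a spin chain satisfies half-chain Haag duality if and only if its mean entropy is zero. \eop

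\end{document}
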